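# A short proof of the de Shalit–Goren theorem on the theta operator for Picard modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Shalit and Goren defined a theta operator on Picard modular forms modulo an inert prime $p$. They proved that it raises the weight by $p+1$, has no pole along the supersingular locus, and acts on Fourier–Jacobi expansions as $M^{-1}q\,d/dq$. We give a short proof of their theorem. Holomorphy follows from a closed formula for the operator, which comes from the relation $VF=0$ and uses no information about supersingular points. The Fourier–Jacobi formula follows from computing periods along one cycle.

## 1. The theorem

Let $K\subset\mathbb C$ be an imaginary quadratic field of discriminant $\Delta$, and let $\delta=\sqrt\Delta$ have positive imaginary part. Fix $N\ge3$ and a prime $p\nmid 2N$ that is inert in $K$. Let $R\subset\mathbb C$ be the ring of integers of the ray class field of $K$ of conductor $N$, localized at a prime above $p$. Fix a homomorphism $R\to\kappa=\overline{\mathbb F}_p$.

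The Picard modular surface $\mathcal S$ is the smooth $R$-scheme classifying principally polarized abelian threefolds with an $\mathcal O_K$-action of signature $(2,1)$ and a full level $N$ structure, relative to the lattice $\Lambda$ of §3. The universal abelian scheme extends to a semi-abelian scheme $A$ over the smooth compactification $\bar{\mathcal S}$. We write $S\subset\bar S$ for the fibres over $\kappa$.

Superscripts $+$ and $-$ denote the parts of a module on which $\mathcal O_K$ acts through the inclusion $\mathcal O_K\subset R$ and through its conjugate. The bundles $P=\omega_A^+$ and $L=\omega_A^-$ have ranks $2$ and $1$. A modular form of weight $k$ modulo $p$ is an element of $H^0(S,L^k)$.

**The maps $h$ and $\psi$.** Let $H=H^1_{dR}(A/\mathcal S)$, with its Gauss–Manin connection $\nabla$ and polarization pairing $\langle\,,\rangle$. The Kodaira–Spencer map
$$KS:P\otimes L\to\Omega^1_{\mathcal S/R},\qquad x\otimes y\mapsto\langle x,\nabla y\rangle,$$
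is an isomorphism of vector bundles [Lan13, Prop. 2.3.5.2].

In characteristic $p$, a superscript $(p)$ denotes pull-back by the absolute Frobenius. We identify $L^{(p)}$ with $L^p$ by $\ell^{(p)}=\ell^p$. Frobenius and Verschiebung induce maps $F:H^{(p)}\to H$ and $V:H\to H^{(p)}$ that commute with $\mathcal O_K$. Since $p$ is inert, $x\mapsto x^{(p)}$ exchanges the types $+$ and $-$. So $V$ maps $P$ to $L^{(p)}$ and $L$ to $P^{(p)}$.

Put $W=V^{(p)}\circ V:H\to H^{(p^2)}$. The Hasse invariant $h$ and the map $\psi$ are
$$h=W|_L\in H^0(S,L^{p^2-1}),\qquad \psi=(V\otimes1)\circ KS^{-1}:\Omega^1_S\to L^{p+1}.$$

**The operator.** Let $T=\mathcal O_K\otimes\mathbb G_m$. Write the pull-back of $dt/t$ under the trace $T\to\mathbb G_m$ as $\sigma^++\sigma^-$. Since $p\nmid\Delta$, the forms $\sigma^\pm$ are a basis of $\omega_T$. In characteristic $p$ we have $\omega_{T[p]}=\omega_T$.

Let $\varepsilon$ be an $\mathcal O_K$-linear embedding into $A$ of $T$ or, in characteristic $p$, of $T[p]$. Then $\varepsilon^*$ is surjective on cotangent spaces. Hence the equations
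$$\varepsilon^*a=\sigma^-,\qquad \varepsilon^*x=\rho(x)\,\sigma^+\quad(x\in P)\tag{1}$$
define a basis $a$ of $L$ and a linear form $\rho$ on $P$.

The Igusa surface $\overline{Ig}\to\bar S$ classifies such embeddings of $T[p]=\delta^{-1}\mathcal O_K\otimes\mu_p$. It is étale, by fact (B) of §3. Its image is the $\mu$-ordinary locus, which is the complement of the supersingular locus and is dense [We]. Let $Ig$ be its part over $S$. For $f\in H^0(S,L^k)$, define on $Ig$
$$\Theta(f)=a^k\,\psi\big(d(f/a^k)\big).$$

**Expansions.** Let $E\subset\bar{\mathcal S}$ be the standard boundary component, described in §3. Let $\mathcal N$ be its conormal bundle and $\hat{\mathcal S}$ the formal completion along $E$, so that $\mathcal O_{\hat{\mathcal S}}=\prod_{m\ge0}\mathcal N^m$. The toric part of $A|_E$ is $T$. By (B), its inclusion extends uniquely to an embedding $\hat\varepsilon:T\to A$ over $\hat{\mathcal S}$.

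Over $\kappa$, the restriction $\hat\varepsilon|_{T[p]}$ is a section of $\overline{Ig}$ over the completion $\hat S$. It identifies $\hat S$ with the completion of $\overline{Ig}$ along its standard boundary component $\tilde E$. The canonical Fourier–Jacobi expansion of $f$ is the expansion of $f/a^k$ there:
$$\widetilde{FJ}(f)=\sum_{m\ge0}c_m(f),\qquad c_m(f)\in H^0(\tilde E,\mathcal N^m).$$
The width of the cusp is $M=N|\Delta|$ for $\Delta$ odd and $M=N|\Delta|/2$ for $\Delta$ even. It is prime to $p$.

**Theorem** (de Shalit–Goren [dSG16, §3.2.2]).

1. *$\Theta$ maps $H^0(S,L^k)$ to $H^0(S,L^{k+p+1})$.*
2. *$\widetilde{FJ}(\Theta f)=M^{-1}\sum_m m\,c_m(f)$.*
3. *$\Theta(fg)=f\,\Theta(g)+\Theta(f)\,g$ for forms $f,g$ of any weights.*
4. *$\Theta(hf)=h\,\Theta(f)$; equivalently, $\Theta(h)=0$.*

## 2. Earlier proofs and what is new

Parts (3) and (4) are formal. The substance is in (1) and (2).

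The proof of (1) in [dSG16] is a local study of the supersingular locus. It uses:

- the structure of that locus and the classification of its Dieudonné modules, due to Vollaard and Bültel–Wedhorn;
- the theorem that $h$ has a simple zero along it;
- a ramified compactification of the Igusa surface over it;
- a deformation computation at a general supersingular point, followed by a count of pole orders.

For (2), that paper computes the Gauss–Manin connection in a moving-lattice model with six cycles. It then compares trivializations of the graded pieces of a filtration on $P$.

There are three later treatments of the inert case.

- De Shalit and Goren [dSG19] extend (1) and (2) to all signatures. Holomorphy again requires a partially compactified Igusa variety and Dieudonné module computations.
- Eischen and Mantovan [EM] construct entire theta operators on PEL Shimura varieties without using expansions. Their operator agrees with $\Theta$ only up to multiplication by a Hasse invariant [EM, §1.1 and Remark 6.4.4]. It therefore does not give the weight shift $p+1$.
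- Ortiz [Or] constructs a general family of theta operators on Hodge type Shimura varieties. His framework uses flag spaces, their Hasse invariants, and a correspondence between Verma modules and crystalline differential operators.

**What is new here is the proof.** We obtain (1) from the identity
$$\nabla_\xi\ell=F(\ell'^{(p)})+c\,\ell$$
of Lemma 2. It takes a few lines of linear algebra, holds at every point of $S$, and gives the closed formula (4) for $\Theta$. None of the four ingredients listed above is needed. We obtain (2) by differentiating one vector and using the single linear form $\rho$, with no period matrix and no filtration on $P$. No result of the four papers above is used.

Several ideas are borrowed. The definition of $\Theta$ follows Gross [Gr]. Formula (4) is an analogue of Katz's formula for modular curves [Ka], which also rests on the horizontality of Frobenius. The relation $\ker V=\operatorname{im}F$ is used in [dSG18] to study the foliation spanned by our vector field $\xi$. The observations in Lemma 1, and the strategy of checking (2) over $\mathbb C$, come from [dSG16].

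## 3. Standard facts

We use three groups of standard facts. The third is the description of the cusp that underlies the statement of (2). We quote nothing about the behaviour of $\nabla$ or $KS$ at the boundary.

**(A) De Rham cohomology** ([KO]; [BBM, §§2.5, 5.1]). The pairing on $H$ is perfect and alternating. The subbundles $H^+$, $H^-$ and $\omega_A$ are Lagrangian. In particular,
$$L=\{y\in H^-:\langle P,y\rangle=0\}.$$
The connection commutes with homomorphisms of abelian schemes and with base change. Thus it preserves $H^\pm$, the maps $V$ and $W$ are horizontal, and every section of the form $x^{(p)}$ is horizontal. Frobenius and Verschiebung are dual isogenies with composite $p$, so
$$VF=0,\qquad \langle Vx,y\rangle=\langle x,Fy\rangle\quad(x\in H,\ y\in H^{(p)}).$$

**(B) Groups of multiplicative type** ([SGA3, IX §3 and VII$_A$ 4.3]). A homomorphism from a group of multiplicative type to a smooth commutative group scheme extends uniquely over any nilpotent thickening of the base. Verschiebung is functorial for flat commutative group schemes, and it is the identity on $\mathbb G_m$.

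**(C) The standard cusp** ([La] and [Lan13, Thm. 6.4.1.1] for the algebraic construction; [Lan12] for its agreement with the analytic one). Give $\mathbb C^3$ the hermitian form
$$(v,v')=\delta^{-1}\bar v_1v_3'+\bar v_2v_2'-\delta^{-1}\bar v_3v_1'.$$
Put $\gamma=\delta e_1$ and $\Lambda=\mathcal O_K\gamma+\mathcal O_Ke_2+\mathcal O_Ke_3$. One component of $\mathcal S(\mathbb C)$ is uniformized by the vectors
$$w=ze_1+ue_2+e_3,\qquad (w,w)<0.$$
The fibre $A_w$ is $\mathbb C^3/\Lambda$, with complex structure $i$ on $w^\perp$ and $-i$ on $\mathbb Cw$. Its Riemann form is $B(v,v')=\delta^{-1}\big((v,v')-(v',v)\big)$. Taking periods identifies $H$ with the constant bundle $\operatorname{Hom}_{\mathbb R}(\mathbb C^3,\mathbb C)$, and $\nabla$ with $d$. Riemann's bilinear relations read
$$\langle x,B(v,\cdot)\rangle=\frac{x(v)}{2\pi i}\qquad(x\in H,\ v\in\mathbb C^3).\tag{2}$$
This fixes the sign convention for $KS$. It gives $(dt/t)^2\mapsto dq/q$ for the Tate curve, and gives the same map $KS$ as in [dSG16].

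The component $E$ is a smooth curve over $R$, lying over the cusp $Ke_1$. The completion $\hat{\mathcal S}$ is the completion of a line bundle over $E$ along its zero section. This gives the decomposition $\mathcal O_{\hat{\mathcal S}}=\prod\mathcal N^m$. Over $\mathbb C$ it is described as follows.

- The translations $z\mapsto z+r$ of level $N$ are those with $r\in\mathbb Q\cap N\delta\mathcal O_K=M\mathbb Z$. The functions $q=e^{2\pi iz/M}$ and $u$ are local coordinates along $E=\{q=0\}$. The decomposition above is expansion in powers of $q$.
- The toric part is given by the vanishing cycles $\Lambda\cap Ke_1=\mathcal O_K\gamma$. That is, $\hat\varepsilon$ is the completion of the analytic family of homomorphisms $T(\mathbb C)\to A_w$ sending the loop $b\in\mathcal O_K=H_1(T(\mathbb C),\mathbb Z)$ to $b\gamma$.

## 4. Proof of parts (1), (3) and (4)

**Lemma 1.** *On $Ig$ we have $Vx=\rho(x)\,a^{(p)}$ for $x\in P$, and $h=a^{p^2-1}$.*

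*Proof.* On $\mathbb G_m$ we have $V(dt/t)=(dt/t)^{(p)}$. Pulling back to $T$ and comparing types gives $V\sigma^\pm=(\sigma^\mp)^{(p)}$. Since $V$ commutes with $\varepsilon^*$, the section $Vx$ pulls back to $\rho(x)(\sigma^-)^{(p)}$, and $Wa$ pulls back to $(\sigma^-)^{(p^2)}$. Now $\varepsilon^*$ is injective on $L^{(p)}$ and $L^{(p^2)}$. So $Vx=\rho(x)a^{(p)}$ and $Wa=a^{(p^2)}$. ∎

Part (3) is the Leibniz rule for $d$. Part (4) follows from $h/a^{p^2-1}=1$.

For part (1), let $U\subset S$ be any affine open set on which $L$ has a basis $\ell$. It may contain supersingular points. Define a regular function $h_0$ and a regular vector field $\xi$ on $U$ by
$$h=h_0\,\ell^{p^2-1},\qquad \psi(\eta)=\eta(\xi)\,\ell^{p+1}\quad(\eta\in\Omega^1_U).$$
Since the pairing is perfect, we can choose $\ell'\in H^+(U)$ with $\langle\ell,\ell'\rangle=1$.

**Lemma 2.** *There is a regular function $c$ on $U$ such that*
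$$\nabla_\xi\ell=F(\ell'^{(p)})+c\,\ell\qquad\text{and}\qquad \xi(h_0)=c\,h_0.\tag{3}$$

*Proof.* Let $x\in P$. Taking $\eta=KS(x\otimes\ell)$ in the definition of $\xi$ gives $Vx=\langle x,\nabla_\xi\ell\rangle\,\ell^{(p)}$. Pair this with $\ell'^{(p)}$:
$$\langle x,\nabla_\xi\ell\rangle=\langle Vx,\ell'^{(p)}\rangle=\langle x,F(\ell'^{(p)})\rangle.$$
So the section $\nabla_\xi\ell-F(\ell'^{(p)})$ of $H^-$ is orthogonal to $P$, and therefore lies in $L$. This is the first equation.

The map $W$ is horizontal and kills the image of $F$. Also $W\ell=h_0\,\ell^{(p^2)}$, and $\ell^{(p^2)}$ is horizontal. Hence
$$\xi(h_0)\,\ell^{(p^2)}=\nabla_\xi(W\ell)=W(\nabla_\xi\ell)=c\,W\ell=c\,h_0\,\ell^{(p^2)}.\qquad∎$$

*Proof of part (1).* On $Ig|_U$ write $\ell=ga$, with $g$ a unit. Lemma 1 gives $h_0=g^{1-p^2}$, so $dg/g=dh_0/h_0$. For $f=f_0\ell^k$ we get
$$a^k\,d(f/a^k)=a^k\,d(f_0g^k)=\Big(df_0+kf_0\frac{dh_0}{h_0}\Big)\ell^k.$$
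Apply $\psi$ and use Lemma 2:
$$\boxed{\ \Theta(f_0\,\ell^k)=\big(\xi(f_0)+k\,c\,f_0\big)\,\ell^{k+p+1}.\ }\tag{4}$$
The right side is a regular section on all of $U$. For two choices of $(U,\ell)$, these sections agree after pull-back to $Ig$. So they agree on a dense open subset of the overlap, and hence on the whole overlap. They glue to an element of $H^0(S,L^{k+p+1})$. ∎

## 5. Proof of part (2)

Let $D$ be the derivation of $\mathcal O_{\hat{\mathcal S}}=\prod\mathcal N^m$ that multiplies $\mathcal N^m$ by $m$. Applying equations (1) to $\hat\varepsilon$ defines $a$ and $\rho$ on $\hat{\mathcal S}$, over $R$. By construction they reduce to the $a$ and $\rho$ of the Igusa surface along $\tilde E$.

The map $KS$ is algebraic on $\mathcal S$, so it has at worst a pole of finite order along $E$. We may therefore expand it on $\hat{\mathcal S}$.

**Lemma 3.** *On $\hat{\mathcal S}$ we have $KS(x\otimes a)(D)=M\rho(x)$ for all $x\in P$.*

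*Proof.* Both sides are local sections of $\prod_{m\ge-n}\mathcal N^m$ for some $n$. Since $E$ is flat over $R\subset\mathbb C$, it suffices to compare them over $\mathbb C$. By (C), it then suffices to prove the corresponding analytic identity, in which $D=q\,\partial_q=\frac{M}{2\pi i}\partial_z$.

The bundle $H^+$ consists of the linear functionals on $\mathbb C^3$, and $H^-$ of the antilinear ones. The line $L$ consists of the antilinear functionals that vanish on $w^\perp$. It is spanned by the holomorphic section
$$\ell=-(\,\cdot\,,w),\qquad\text{which satisfies }\ell(\gamma)=1.$$
The forms $\sigma^+$ and $\sigma^-$ have periods $2\pi i\,b$ and $2\pi i\,\bar b$ on the loop $b\in\mathcal O_K$. Integrating equations (1) along the loop $1$, whose image is $\gamma$, gives
$$a=2\pi i\,\ell,\qquad x(\gamma)=2\pi i\,\rho(x).$$

Now $\nabla_{\partial_z}\ell=-(\,\cdot\,,e_1)$. This is the antilinear part of
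$$B(\gamma,\cdot)=-(e_1,\,\cdot\,)-(\,\cdot\,,e_1).$$
The linear part pairs to zero with $x$, because $H^+$ is isotropic. So by equation (2),
$$\langle x,\nabla_Da\rangle=M\langle x,\nabla_{\partial_z}\ell\rangle=M\langle x,B(\gamma,\cdot)\rangle=M\,\frac{x(\gamma)}{2\pi i}=M\rho(x).\qquad∎$$

*Proof of part (2).* Work on $\hat S$, allowing poles along $E$. Since $KS$ is an isomorphism on $S$, we can write $d(f/a^k)=KS(x\otimes a)$ for a section $x$ of $P$. By the definition of $\Theta$ and Lemma 1,
$$\Theta(f)=a^k\cdot(Vx\otimes a)=\rho(x)\,a^{k+p+1}.$$
By Lemma 3, reduced to $\kappa$,
$$\rho(x)=M^{-1}KS(x\otimes a)(D)=M^{-1}D(f/a^k)=M^{-1}\sum_m m\,c_m(f).$$
This proves part (2) and completes the proof of the theorem. ∎

## 6. Holomorphy in any signature

The argument of §4 also gives the holomorphy theorems of [dSG19, Thms. 4.2.3 and 4.3.2], without separating equal from unequal signatures.

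In signature $(n,r)$ with $n\ge r\ge1$, the line $L$ is replaced by a bundle $Q$ of rank $r$. Scalar forms are sections of $(\det Q)^k$, the map $\psi$ takes values in $Q^{(p)}\otimes Q$, and $h=\det(W|_Q)$. The proof of Lemma 1, applied to $T[p]^r$, gives $h=a^{p^2-1}$ for the Igusa basis $a$ of $\det Q$.

Choose a local basis $\ell_1,\dots,\ell_r$ of $Q$ and sections $\ell_1',\dots,\ell_r'$ of $H^+$ dual to it. Let the vector field $\xi$ be the coefficient of $\ell_i^{(p)}\otimes\ell_j$ in $\psi$. The first step of Lemma 2 shows that, modulo $Q$, the section $\nabla_\xi\ell_s$ equals $F(\ell_i'^{(p)})$ if $s=j$ and equals $0$ otherwise.

Applying $W$, we find that the matrix $X$ of $W|_Q$ satisfies $\xi(X)=XC$ for a regular matrix $C$. Hence $\xi(\det X)=\operatorname{tr}(C)\det X$. As in formula (4), the corresponding coefficient of $\Theta(f)$ is $\xi(f_0)+k\operatorname{tr}(C)f_0$, which is regular.
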